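\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[linktocpage=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Un}{\operatorname{U}}
\newcommand{\OSP}{\operatorname{OSP}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
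\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{On the torsion of real flag manifolds: half-turns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof of Matszangosz's theorem that all torsion in the
integer cohomology of an even real flag manifold has order two. Every
Schubert cell other than a double cell has its orientation reversed by a
half-turn of a coordinate plane, and half-turns are homotopic to the
identity. No boundary map has to be computed, and the basis of double
Schubert classes is obtained at the same time. We also derive the signed
incidence coefficients from one Jacobian, and give a short topological
proof of the extension of the torsion theorem to all partial flag manifolds
and twisted coefficients, due to Hudson, Matszangosz and Wendt.
\end{abstract}

\maketitle
\tableofcontents

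\section{Introduction}

This paper explains the torsion in the cohomology of real flag manifolds by
a symmetry of their Schubert cells.

\subsection{Integer coefficients}
\subsubsection{The torsion theorem}
Ehresmann \cite{Ehresmann} computed the boundaries of the Schubert cells of
a real Grassmannian and found that all torsion in its homology has order
two; see \cite{BerryTilton} for a recent treatment. Matszangosz
\cite[Theorem 6.1]{Mat} proved the same for the \emph{even} flag manifolds
$\Fl_{2\D}$, which parametrize flags of even-dimensional subspaces. He also
showed that the double Schubert classes $[\si_{DI}]$ are a rational basis
\cite[Theorem 3.11]{Mat}. Our main purpose is a direct proof of these
results, in the following form (Theorem \ref{thm:even}).

\begin{theorem*}
There is a decomposition
\[
H^*(\Fl_{2\D};\Z)=\bigoplus_{I\in\OSP(\D)}\Z\,[\si_{DI}]\ \oplus\ T,
\qquad 2T=0,
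\]
where the classes $[\si_{DI}]$ have infinite order. In particular, every
nonzero torsion class has order two.
\end{theorem*}

\subsubsection{Earlier proofs}
The proof in \cite{Mat} starts by computing the incidence coefficients of
the cells. These give the action of $\operatorname{Sq}^1$, whose cohomology
is found by stabilizing to a classifying space and is then compared with
the rational cohomology. Odd torsion is excluded by a theorem of Borel. A
second proof, valid for all partial flag manifolds, was given by Hudson,
Matszangosz and Wendt \cite{HMW}. They compute the Witt-sheaf cohomology of
flag varieties and apply the real cycle class map. For complete flags, Yang
\cite{Yang} had obtained the torsion statement by splitting Milnor--Witt
motives.

\subsubsection{The method}
Diagonal matrices with entries $\pm1$ map each Schubert cell to itself, so
they split the cellular chain complex into eigenspaces \emph{over $\Z$}.
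Those of determinant one act trivially on homology, so the homology of their
$(-1)$-eigenspaces is killed by $2$. A parity count shows that only the
double cells remain, and their dimensions are divisible by four. This is
the whole proof. Apart from cellular homology and Poincar\'e duality, it
needs only the Schubert cell decomposition.

The ingredients have a history. That a connected group acts trivially on
homology underlies \'E.~Cartan's work on homogeneous spaces. The character
by which sign matrices act on the orientation of a cell is the mod $2$
reduction of the sum of roots in Kocherlakota's incidence formula
\cite{Kocherlakota}. Such characters are used to decide orientability in
\cite{PSSS}, and related signs describe the incidence graphs in
\cite{CasianKodama}. To our knowledge they have not been used to bound the
torsion in the way described above.

\subsection{Incidence coefficients}
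The incidence coefficients were found up to sign in \cite{Kocherlakota}, and
with signs in \cite{RSM}, \cite{Mat} and \cite{LambertRabelo}. We do not
need them, but the coordinates used in our proof also give the signed formula
of \cite[Theorems 3.9 and 3.15]{Mat} quickly, see Theorem
\ref{thm:incidence}. We keep the transversal slices and the final
permutation count of \cite{Mat}, and replace the decomposition of normal
bundles by one change of charts. A transition determinant of the same form
$\pm t^k$ appears in the recent work of Liu and Liu \cite{LiuLiu}.

\subsection{The general case}
For arbitrary $\D$ the sign argument leaves more cells. An induction on the
dimension of the ambient space deals with them and recovers the full
torsion theorem of \cite{HMW} (Corollary \ref{cor:general}).

\begin{theorem*}
For every $\D$ and every real line bundle $L$ over $\Fl_\D$, the torsion of
$H^*(\Fl_\D;\Z(L))$ is killed by $2$.
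\end{theorem*}

Sections \ref{sec:even}, \ref{sec:incidence} and \ref{sec:general} are
logically independent of each other. We consider only the additive
structure, not the ring structures studied in \cite{Mat} and \cite{HMW}.

\section{Preliminaries}\label{sec:prelim}

Here we fix coordinates on the Schubert cells, mostly in the notation of
\cite{Mat}.

\subsection{Schubert cells}
Let $\D=(d_1,\dots,d_m)$ be a sequence of nonnegative integers, and put
$s_i=d_1+\dots+d_i$ and $N=s_m$. The closed manifold $\Fl_\D$ consists of the
flags $0=F_0\le F_1\le\dots\le F_m=\R^N$ with $\dim F_i=s_i$. We write an
ordered set partition $I\in\OSP(\D)$ as a \emph{word} $I(1)\cdots I(N)$ in
which the letter $i$ occurs $d_i$ times. Each word gives a chart $U_I$ of
$\Fl_\D$, with coordinates $x_{cd}$ defined by
\begin{equation}\label{eq:chart}
F_i=\langle v_c: I(c)\le i\rangle,\qquad
v_c=e_c+\sum_{d:\,I(d)>I(c)}x_{cd}\,e_d .
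\end{equation}
Its origin is a coordinate flag $E^I$. The indices of the coordinates fall
into two sets,
\[
T_I=\{(c,d):c>d,\ I(c)<I(d)\},\qquad N_I=\{(c,d):c<d,\ I(c)<I(d)\}.
\]
The elements of $T_I$ are the \emph{inversions} of $I$, and $\ell(I)=|T_I|$.

The \emph{Schubert cell} $\Om_I$ is the orbit of $E^I$ under the group $B^+$
of invertible upper triangular matrices. By column reduction, it is the
coordinate subspace of $U_I$ on which $x_{cd}=0$ for $(c,d)\in N_I$. Thus
$\dim\Om_I=\ell(I)$. It is classical that the $\Om_I$ are the open cells of a
CW decomposition of $\Fl_\D$, see \cite{Ehresmann}, \cite{RSM}. The closure
$\si_I$ of $\Om_I$ is $B^+$-invariant, hence a subcomplex.

\subsection{Reflections}
A diagonal matrix with entries $t_1,\dots,t_N$ acts on $U_I$ by
\begin{equation}\label{eq:torus}
x_{cd}\mapsto t_dt_c^{-1}x_{cd}.
\end{equation}
In particular the reflection $\tau_a$ that changes the sign of $e_a$ is a
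cellular map, linear on each cell. On cellular chains it acts by the
determinant of this linear map:
\begin{equation}\label{eq:reflection}
\tau_a\Om_I=(-1)^{\nu_a(I)}\,\Om_I,
\end{equation}
where $\nu_a(I)$ is the number of inversions of $I$ involving the position
$a$.

\section{Integer coefficients: even flag manifolds}\label{sec:even}

In this section $X=\Fl_{2\D}$ is a manifold of flags in $\R^{2N}$, so each
letter occurs an even number of times in each word. Cut a word $J$ into the
\emph{pairs} $J(2j-1)J(2j)$, $j=1,\dots,N$, and call a pair \emph{constant}
if its two letters agree. The words with all pairs constant are the
\emph{doubles} $DI$, obtained by repeating each letter of some
$I\in\OSP(\D)$. Clearly $\ell(DI)=4\ell(I)$.

\begin{theorem}\label{thm:even}
The cells $\Om_{DI}$ are integer cycles, and $H_*(X;\Z)$ is the direct sum
of a free abelian group with their classes as a basis and a group killed by
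$2$. The same holds for $H^*(X;\Z)$ and the Poincar\'e dual classes
$[\si_{DI}]$.
\end{theorem}

Let $h_j=\tau_{2j-1}\tau_{2j}$ be the \emph{half-turn} of the plane
$\langle e_{2j-1},e_{2j}\rangle$.

\begin{lemma}\label{lem:parity}
Suppose that the first $j-1$ pairs of $J$ are constant. Then
$h_j\Om_J=\Om_J$ if the $j$th pair is constant, and $h_j\Om_J=-\Om_J$
otherwise.
\end{lemma}

\begin{proof}
The number $\nu_a(J)$ counts the letters larger than $J(a)$ to the left of
$a$ and the letters smaller than $J(a)$ to the right of $a$. The total
number of smaller letters is even, so modulo $2$ we may count those to the
left instead:
\[
\nu_a(J)\equiv\#\{c<a: J(c)\ne J(a)\}\pmod 2 .
\]
For $a=2j-1$ and $a=2j$, each of the first $j-1$ pairs contributes $0$ or $2$
to the right-hand side. So $\nu_{2j-1}(J)$ is even, and $\nu_{2j}(J)$ is odd
exactly when $J(2j-1)\neq J(2j)$. Now apply \eqref{eq:reflection}.
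\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Write the group of cellular chains of $X$ as
\[
C=C^0\oplus C^1\oplus\dots\oplus C^N,
\]
where $C^0$ is spanned by the double cells, and $C^j$, $j\ge1$, by the cells
whose first nonconstant pair is the $j$th. The half-turns are diagonal in the
basis of cells, so Lemma \ref{lem:parity} gives
\begin{align*}
C^0&=\{z\in C: h_1z=\dots=h_Nz=z\},\\
C^j&=\{z\in C: h_1z=\dots=h_{j-1}z=z,\ h_jz=-z\}.
\end{align*}
Since the half-turns are chain maps, these are subcomplexes. Hence
$H_*(X;\Z)=\bigoplus_j H_*(C^j)$.

Let $j\geq1$. On $H_*(C^j)$ the map $h_j$ acts as $-1$. It also acts as $+1$,
because the rotations of the plane $\langle e_{2j-1},e_{2j}\rangle$ are a
homotopy from $h_j$ to the identity of $X$. Therefore $2H_*(C^j)=0$. The
complex $C^0$ is concentrated in degrees divisible by four, so its
differential vanishes. This proves the statement about homology.

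The top cell belongs to the weakly decreasing word, which is a double. So it
is a cycle, $X$ is orientable, and Poincar\'e duality gives the statement
about cohomology.
\end{proof}

\begin{example}
In $\Gr_2(\R^4)$ the doubles are $1122$ and $2211$, of dimensions $0$ and
$4$. The matrix $\operatorname{diag}(-1,-1,1,1)$ reverses the other four
cells $1212$, $1221$, $2112$, $2121$. They account for the torsion groups
$H_1\cong H_2\cong\Z/2$.
\end{example}

\section{The Vassiliev complex: incidence coefficients}\label{sec:incidence}

In this section $\D$ is arbitrary. We compute the incidence coefficients
with the sign conventions of \cite{Mat}.

\subsection{Coorientations}
Coorient $\Om_I\subset U_I$ by the form
$\omega_I=\bigwedge_{(c,d)\in N_I}dx_{cd}$, with the factors in lexicographic
order. The opposite cell $\Om^J$ is the orbit of $E^J$ under the lower
triangular group. It is the coordinate subspace of $U_J$ complementary to
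$\Om_J$, and we orient it by $\omega_J$. It is transversal to every $\Om_I$,
since the upper and the lower triangular matrices span $\mathfrak{gl}_N$.

Let $\ell(I)=\ell(J)+1$. Then $\Om_I\cap\Om^J$ is one-dimensional or empty,
and $[\Om_I,\Om_J]$ is by definition the signed number of its arcs ending at
$E^J$. An arc counts $+1$ if its direction towards $E^J$, followed by the
coorientation of $\Om_I$, gives the orientation of $\Om^J$. Otherwise it
counts $-1$.

Call $I$ and $J$ \emph{adjacent} if, in addition, they differ by exchanging
the letters in two positions $b<a$. Then $\al:=I(a)<\be:=I(b)$, and
\begin{equation}\label{eq:adjacent}
\text{no $c$ with $b<c<a$ satisfies $\al\le I(c)\le\be$,}
\end{equation}
since each such $c$ would increase $\ell(I)-\ell(J)$. Put
\begin{align*}
P&=\{d>a:\al<I(d)\le\be\}, & Q&=\{c<b:\al\le I(c)<\be\},\\
u&=\#\{d: b<d<a,\ I(d)>\be\}, & u'&=\#\{d>a:I(d)>\be\},
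\end{align*}
and $g(c)=\#\{d>c:I(d)>I(c)\}$.

\subsection{The formula}

\begin{theorem}\label{thm:incidence}
The coefficient $[\Om_I,\Om_J]$ vanishes unless $I,J$ are adjacent and
$|P|+|Q|$ is odd. In that case it equals $(-1)^{s(I,J)}2$, where
\[
s(I,J)=\sum_{c<b}g(c)+|P|\Big(u'+\sum_{b<c<a}g(c)\Big)+(|Q|+1)(u+1).
\]
\end{theorem}

In the notation of \cite{Mat}, $|P|+|Q|$ is $N_I(a,b)$ and $s(I,J)$ is
$c_1+c_2+c_3+c_4$.

\begin{proof}
The curve $\Om_I\cap\Om^J$ is invariant under diagonal matrices. By
\eqref{eq:torus}, a point of $\Om^J$ with two nonzero coordinates has an
orbit of dimension at least two. So the curve is a union of punctured
coordinate axes. For $(b,a)\in N_J$, the punctured $x_{ba}$-axis lies in the
cell of the word obtained from $J$ by exchanging positions $b$ and $a$,
because $e_b+te_a$ is proportional to $e_a+t^{-1}e_b$. Hence the curve is
empty unless $I,J$ are adjacent, and then it consists of the two halves of
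the axis of $t:=x_{ba}$.

We pass from $U_J$ to $U_I$ near a point $t\neq0$ of this axis. Let $(v_c)$ be
the basis \eqref{eq:chart} of a flag in $\Om^J$, and put
\[
w_a=t^{-1}v_b,\qquad w_b=v_b-tv_a-\sum_{d\in P}x_{bd}v_d,\qquad
w_c=v_c-t^{-1}x_{ca}v_b\quad(c\in Q),
\]
and $w_c=v_c$ for all other $c$. Then $F_i=\langle w_c:I(c)\le i\rangle$. By
\eqref{eq:adjacent}, this basis has the form \eqref{eq:chart} for $I$, up to
terms of second order in the coordinates other than $t$. So, to first order,
the coordinates $y_{cd}$ of $U_I$ with $(c,d)\in N_I$ are
\[
y_{ad}=t^{-1}x_{bd},\qquad y_{bd}=x_{bd}-tx_{ad}\quad(d>a),\qquad
y_{cb}=-t^{-1}x_{ca}\quad(c\in Q),
\]
and $y_{cd}=x_{cd}$ in the remaining cases. If $d>a$ and $I(d)>\be$, then
$dy_{bd}\wedge dy_{ad}=dx_{bd}\wedge dx_{ad}$ along the axis. Therefore,
along the axis,
\begin{equation}\label{eq:jacobian}
dt\wedge\omega_I=(-1)^{|Q|+\pi}\,t^{-|P|-|Q|}\,\omega_J .
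\end{equation}
Here $\pi$ is the number of lexicographic inversions in the following list:
first $(b,a)$, then $N_I$ in lexicographic order, with $(a,d)$ replaced by
$(b,d)$ for $d\in P$ and $(c,b)$ replaced by $(c,a)$ for $c\in Q$. They are
counted as follows.
\begin{itemize}
\item The entry $(b,a)$ precedes $\sum_{c<b}g(c)+u$ smaller entries.
\item Each new entry $(c,a)$ precedes $u$ smaller entries, by
\eqref{eq:adjacent}.
\item Each new entry $(b,d)$ follows $\sum_{b<c<a}g(c)+u'$ larger entries.
These are the entries with first index strictly between $b$ and $a$, and
exactly one of $(b,d')$, $(a,d')$ for each $d'>a$ with $I(d')>\be$.
\end{itemize}
Thus $\pi+|Q|+1=s(I,J)$. The sign of an arc compares
$-\sgn(t)\,dt\wedge\omega_I$ with $\omega_J$, so by \eqref{eq:jacobian} the
two arcs together contribute $(-1)^{s(I,J)}\big(1-(-1)^{|P|+|Q|}\big)$.
\end{proof}

\section{The general case: twisted coefficients}\label{sec:general}

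We now treat $X=\Fl_\D$ for arbitrary $\D$. Let $D_i$ be the bundle over $X$
with fiber $F_i/F_{i-1}$, and let $b(Y)$ denote the sum of the rational Betti
numbers of a space $Y$. We use three more classical facts.
\begin{itemize}
\item[(F1)] All cellular boundaries of $X$ are even, and the ring
$H^*(X;\F_2)$ is generated by the Stiefel--Whitney classes of the $D_i$
\cite{Ehresmann}, \cite{Borel}.
\item[(F2)] If $\Un(1)$ acts smoothly on a closed manifold $Y$, then
$b(Y^{\Un(1)})\le b(Y)$ \cite[Chapter III, \S10]{Bredon}.
\item[(F3)] The complete flag manifold has
$b(\Fl(\R^k))=2^{\lfloor k/2\rfloor}$. Indeed, this is Hopf's value of
$b(\SO(k))$, and $\Fl(\R^k)$ is the quotient of $\SO(k)$ by a finite group of
translations, which act trivially on homology.
\end{itemize}

\subsection{Twists}
By (F1), every real line bundle over $X$ is isomorphic to
\[
L_\ep=\bigotimes_i(\det D_i)^{\ep_i}\qquad\text{for some }\ep\in(\Z/2)^m .
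\]
Let $\Z(L_\ep)$ be its orientation local system, and put
\[
W(\D,\ep)=2\cdot H_*(X;\Z(L_\ep)).
\]
The group $\Or(N)$ acts on $(X,L_\ep)$ and hence on $H_*(X;\Z(L_\ep))$. Since
$\SO(N)$ acts trivially on homology, all reflections induce the same
involution $\tau$. The matrix $-\mathrm{id}$ fixes $X$ pointwise and acts on
$L_\ep$, and so on homology, by the scalar $\eta=(-1)^{\sum\ep_id_i}$.

A flag is the same as an orthogonal decomposition of $\R^N$ into subspaces of
dimensions $d_i$. Consequently, permuting the \emph{blocks} $(d_i,\ep_i)$
changes neither $W(\D,\ep)$ nor $\tau$.

Call a block \emph{odd} if $d_i$ is odd, and let $k$ be the number of odd
blocks. Call $(\D,\ep)$ \emph{mixed} if two odd blocks have different values
of $\ep_i$. With $q=\sum_i\lfloor d_i/2\rfloor$, put
\[
\mu(\D)=\frac{q!}{\prod_i\lfloor d_i/2\rfloor!},\qquad
r(\D,\ep)=\begin{cases}0&\text{if $(\D,\ep)$ is mixed,}\\
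2^{\lfloor k/2\rfloor}\mu(\D)&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:general}
The group $W(\D,\ep)$ is free abelian of rank $r(\D,\ep)$. If $k$ is even and
positive, the two eigenspaces of $\tau$ on it have equal rank.
\end{theorem}

\begin{corollary}\label{cor:general}
For every real line bundle $L$ over $X$, the torsion of $H^*(X;\Z(L))$ is
killed by $2$.
\end{corollary}

\begin{proof}
If $z$ is a torsion class in homology, then $2z$ is a torsion element of a
free group, so $2z=0$. By the universal coefficient theorem, cohomology has
the same torsion up to a shift of degree.
\end{proof}

\subsection{Removing the first letter}
Let $(C(\D,\ep),\partial)$ be the cellular chain complex with coefficients in
$\Z(L_\ep)$. Its reduction mod $2$ does not depend on $\ep$, so by (F1) the
differential $\delta=\partial/2$ is defined over $\Z$. (This halved complex
also appears in \cite{LiuLiu}.) If $Z$ and $B$ are the cycles and boundaries
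of $\delta$, then those of $\partial$ are $Z$ and $2B$. Hence there is a
natural isomorphism
\begin{equation}\label{eq:half}
2\cdot H_*(C,\partial)=2Z/2B\cong H_*(C,\delta)
\end{equation}
for $C=C(\D,\ep)$ and for each of its direct summands.

For $d_i>0$, define $\D^i$ by lowering $d_i$ by one, and $\ep^i$ by adding $1$
to each of $\ep_1,\dots,\ep_{i-1}$. We regard $\Fl_{\D^i}$ as a manifold of
flags in $\langle e_2,\dots,e_N\rangle$.

\begin{lemma}\label{lem:filtration}
The cells with $I(1)\le i$ span a subcomplex of $C(\D,\ep)$. If $d_i>0$, the
$i$th quotient of this filtration is isomorphic to $C(\D^i,\ep^i)$, up to a
shift of degree. The isomorphism commutes with $\tau_2,\dots,\tau_N$, and
$\tau_1$ acts on the quotient by $(-1)^{s_{i-1}+\ep_i}$.
\end{lemma}

\begin{proof}
The union of these cells is the closed set $X_i=\{F_\bullet:e_1\in F_i\}$.
Projection along $e_1$ defines a map
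$p:X_i\setminus X_{i-1}\to\Fl_{\D^i}$. A flag over $F'_\bullet$ is determined
by a linear map $\varphi:F'_{i-1}\to\langle e_1\rangle$: the space $F_j$ is
the graph of $\varphi|_{F'_j}$ for $j<i$, and it is
$\langle e_1\rangle\oplus F'_j$ for $j\ge i$. So $p$ is a vector bundle of
rank $s_{i-1}$, with determinant isomorphic to $\bigotimes_{j<i}\det D_j$.
The bundle $L_\ep$ on its total space is the pullback of $L_\ep$ on the base.

Since $p$ is $B^+$-equivariant, it maps $\Om_I$ into the cell of the word
$I(2)\cdots I(N)$. Thus the cells of the total space are exactly the
preimages of the cells of the base. The Thom isomorphisms with local
coefficients, over the pairs of consecutive skeleta of the base, now give the
isomorphism of complexes. The determinant of $p$ changes the twist from $\ep$
to $\ep^i$. All these identifications commute with $\tau_2,\dots,\tau_N$.
Finally, $\tau_1$ fixes the base, acts by $-1$ on the fibers of $p$, and acts
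by $(-1)^{\ep_i}$ on the pulled back line bundle.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
We use induction on $N$. For $N=0$ the space $X$ is a point. Let $N>0$, and
abbreviate $W=W(\D,\ep)$, $r=r(\D,\ep)$ and $W_i=W(\D^i,\ep^i)$, with $W_i=0$
if $d_i=0$. By \eqref{eq:half} and Lemma \ref{lem:filtration}, $W$ is the
homology of a filtered complex whose quotients have the free homology groups
$W_i$. By the long exact sequences, $W$ can be generated by $\sum_i\rk W_i$
elements. We may choose the order of the blocks before applying this bound.

\subsubsection{The group $W$ can be generated by $r$ elements}
There are four cases.

(a) Let $k=0$. Then $\sum_i\rk W_i=\sum_{d_i>0}\mu(\D^i)=\mu(\D)=r$, by the
recursion for multinomial coefficients.

(b) Let $k=1$. Place the blocks whose twist differs from that of the odd
block before it, and the others after it. Then $(\D^i,\ep^i)$ is mixed for
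every even block with $d_i>0$. Only the odd block contributes, with rank
$\mu(\D)=r$.

(c) Let $k=2$ and let $(\D,\ep)$ be mixed. Then $-\mathrm{id}\in\SO(N)$ and
$\eta=-1$, so the homology is killed by $2$ and $W=0$.

(d) In all other cases two odd blocks have the same twist. Place them first
and last. For $1<i<m$ they have different twists in $\ep^i$, so $W_i=0$. Each
of $(\D^1,\ep^1)$ and $(\D^m,\ep^m)$ is mixed exactly when $(\D,\ep)$ is. So
$W=0$ in the mixed case, and otherwise
\[
\rk W_1=\rk W_m=2^{\lfloor (k-1)/2\rfloor}\mu(\D).
\]

If $k$ is even, both ranks are $r/2$, as required. Moreover $s_{m-1}=N-d_m$ is
odd, so $\tau_1$ acts on $W_1$ and $W_m$ by opposite signs. Therefore
\begin{equation}\label{eq:eigen}
\text{each eigenspace of $\tau$ on $W$ has rank at most $r/2$.}
\end{equation}

If $k$ is odd, both ranks are $r$, and we halve them by the argument of
Section \ref{sec:even}. The reflection $\tau_N$ is diagonal in the basis of
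cells, so it splits the filtered complex into eigenspaces
$C^\eta\oplus C^{-\eta}$. As $N$ is odd, $-\tau_N\in\SO(N)$, and so $\tau_N$
acts on $H_*(X;\Z(L_\ep))$ by $\eta$. Thus $2H_*(C^{-\eta},\partial)=0$, and
$W\cong H_*(C^\eta,\delta)$ by \eqref{eq:half}. The homology groups of the
quotients of $(C^\eta,\delta)$ are the $\eta$-eigenspaces of $\tau$ on the
free groups $W_i$. Since $k-1$ is even and positive, by induction their total
rank is $r/2+r/2=r$.

\subsubsection{The rank of $W$ is at least $r$}
We may assume that $(\D,\ep)$ is not mixed. Let $\Un(1)$ act on
$\R^N=\C^q\oplus\R^k$ by scalars on $\C^q$ and trivially on $\R^k$. In an
invariant orthogonal decomposition, each of the $k$ odd-dimensional summands
contains a line of $\R^k$, and these lines span $\R^k$. So the fixed point
set in $X$ is $Y=Y_\C\times\Fl(\R^k)$, where $Y_\C$ is the complex flag
manifold with blocks $\lfloor d_i/2\rfloor$. It has $\mu(\D)$ Schubert cells,
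all of even dimension, so $b(Y)=r$ by (F3).

Complex bundles are orientable, and $\ep$ is constant on the odd blocks. So
$L_\ep|_Y$ is a power of $\det\R^k$, hence trivial. The action lifts to the
double cover $\widetilde X$ formed by the unit vectors of $L_\ep$, where the
fixed point set is two copies of $Y$. By (F2),
\[
2r\le b(\widetilde X)=\rk W(\D,0)+\rk W(\D,\ep)\le r+\rk W .
\]
The last inequality is the first step applied to $(\D,0)$.

An abelian group of rank at least $r$ with $r$ generators is free of rank
$r$. The claim about eigenspaces now follows from \eqref{eq:eigen}. \qed

\begin{thebibliography}{99}

\bibitem{BerryTilton}
E.~Berry and S.~Tilton, \emph{The cohomology of real Grassmannians via
Schubert stratifications}, arXiv:2011.07695.

\bibitem{Borel}
A.~Borel, \emph{La cohomologie mod 2 de certains espaces homog\`enes},
Comment. Math. Helv. \textbf{27} (1953), 165--197.

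\bibitem{Bredon}
G.~E.~Bredon, \emph{Introduction to compact transformation groups}, Academic
Press, 1972.

\bibitem{CasianKodama}
L.~Casian and Y.~Kodama, \emph{Toda lattice, cohomology of compact Lie groups
and finite Chevalley groups}, Invent. Math. \textbf{165} (2006), 163--208.

\bibitem{Ehresmann}
C.~Ehresmann, \emph{Sur la topologie de certaines vari\'et\'es alg\'ebriques
r\'eelles}, J. Math. Pures Appl. \textbf{16} (1937), 69--100.

\bibitem{HMW}
T.~Hudson, \'A.~K.~Matszangosz and M.~Wendt, \emph{Chow--Witt rings and
topology of flag varieties}, J. Topol. \textbf{17} (2024); arXiv:2302.11003.

\bibitem{Kocherlakota}
R.~R.~Kocherlakota, \emph{Integral homology of real flag manifolds and loop
spaces of symmetric spaces}, Adv. Math. \textbf{110} (1995), 1--46.

\bibitem{LambertRabelo}
J.~Lambert and L.~Rabelo, \emph{On the computation of homology of type A real
flag manifolds}, arXiv:2306.01127.

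\bibitem{LiuLiu}
H.~Liu and T.~Liu, \emph{Cellular $\mathbb{A}^1$-homology from Bruhat boundary
matrices of split semisimple flag varieties}, arXiv:2607.02985.

\bibitem{Mat}
\'A.~K.~Matszangosz, \emph{On the cohomology rings of real flag manifolds:
Schubert cycles}, arXiv:1910.11149.

\bibitem{PSSS}
M.~Patr\~ao, L.~A.~B.~San Martin, L.~J.~dos Santos and L.~Seco,
\emph{Orientability of vector bundles over real flag manifolds}, Topology
Appl. \textbf{159} (2012), 2774--2786.

\bibitem{RSM}
L.~Rabelo and L.~A.~B.~San Martin, \emph{Cellular homology of real flag
manifolds}, Indag. Math. \textbf{30} (2019), 745--772; arXiv:1810.00934.

\bibitem{Yang}
N.~Yang, \emph{Split Milnor--Witt motives and its applications to fiber
bundles}, Camb. J. Math. \textbf{10} (2022).

\end{thebibliography}

\end{document}
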